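\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\bq}{\mathbb Q}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bc}{\mathbb C}
\newcommand{\bof}{\mathbb F}
\newcommand{\qbar}{\bar{\mathbb Q}}
\newcommand{\zbar}{\bar{\mathbb Z}}
\newcommand{\co}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\uw}{\underline{\varpi}}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\rec}{rec}

\title[Local Tamagawa numbers of Tate motives in small weight]
{A short proof of the local Tamagawa number conjecture for Tate motives of small weight over fields of degree prime to $p$}
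\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Daigle and Flach proved the equivariant local Tamagawa number conjecture for $\bq_p(2)$ over Galois extensions $K/\bq_p$ of degree prime to $p$ and ramification degree $e<p/4$. We give a short proof of their theorem which needs no Iwasawa theory, no $(\varphi,\Gamma)$-modules and no explicit reciprocity law. The same argument applies to $\bq_p(r)$ for $2\leq r\leq p-2$ and arbitrary $e$, except at two cyclotomic characters where the conjecture is already known.
\end{abstract}

\maketitle

\section{Introduction}

Let $K/\bq_p$ be a finite Galois extension with group $G$ and let $r\geq 2$. The exponential map of Bloch and Kato \cite{bk} is an isomorphism
\[ \exp:K\xrightarrow{\sim}H^1(K,\bq_p(r)),\]
so the image of $H^1(K,\bz_p(r))$ corresponds to a $G$-stable lattice $\Lambda_r\subset K$. The local Tamagawa number conjecture for $\bq_p(r)$ predicts the volume of this lattice. It goes back to Fontaine and Perrin-Riou \cite{fpr} and to Kato \cite{kato93}, and its equivariant form over $\bz_p[G]$ is part of a conjecture of Fukaya and Kato \cite{fk}. For unramified $K$ see \cite{bk}, and for cyclotomic $K$ see \cite{pr}, \cite{bb}. Daigle and Flach \cite{df} went beyond cyclotomic fields with the following result.

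\begin{prop}[Daigle--Flach]\label{main}
If $p\nmid |G|$ and the ramification degree $e$ of $K/\bq_p$ satisfies $e<p/4$, then the equivariant local Tamagawa number conjecture for $\bq_p(2)$ over $K$ is true.
\end{prop}

Their proof identifies Iwasawa cohomology with a module of Laurent series, estimates the coefficients of a basis of this module, and evaluates the dual exponential map by the reciprocity law of Cherbonnier and Colmez \cite{cc}. In this paper we work with the definition of $\exp$ instead, and we find the volume of $\Lambda_r$ without finding a basis. It is the product of the determinants of two triangular operators, $1-p^{-r}\varphi$ and $u\frac{d}{du}$, acting on power series in one variable $u$.

In section \ref{sec:conj} we show that for $p\nmid|G|$ the conjecture compares $\Lambda_r$ with $(r-1)!\,p^{r-1}\m$, where $\m$ is the maximal ideal of $\co_K$. In section \ref{sec:series} we construct from power series a lattice of the predicted volume. In section \ref{sec:exp} we identify it with $\Lambda_r$, using Fontaine's exact sequence for $A_{cris}$ and Hensel's lemma. The bound on $e$ plays no role in these steps. Writing $\omega$ for the Teichm\"uller character of $\Gal(\bq_p(\zeta_p)/\bq_p)$, we obtain

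\begin{prop}\label{general}
Let $p\nmid |G|$ and $2\leq r\leq p-2$.
\begin{itemize}
\item[a)] The conjecture for $\bq_p(r)$ over $K$ holds at every irreducible character $\chi$ of $G$ other than $\omega^{1-r}$ and $\omega^{-r}$, in the sense of (\ref{conj}) below.
\item[b)] It also holds at these two characters, and hence in full.
\end{itemize}
\end{prop}

Only part b) uses a previously known case of the conjecture, namely $K=\bq_p(\zeta_p)$. Prop.~\ref{main} follows from part a) alone, since under its hypothesis the two characters do not factor through $G$. Our method says nothing for $r\geq p-1$.

Several ingredients have a history. The module $H$ of section \ref{sec:series} is a version of the first syntomic cohomology group of Fontaine and Messing \cite{fm}, written down over a variant of Breuil's ring \cite{breuil}. Accordingly, Prop.~\ref{compare} is in substance a very special case of the comparison theorems of Kato, Kurihara and Tsuji \cite{kato87}, \cite{kurihara}, \cite{tsuji} (see also \cite{cn}). We do not use those theorems. We prove the case we need by lifting an equation from $\zbar_p/p$ to $\zbar_p$, a technique familiar from \cite{fl} and \cite{caruso}. Bloch and Kato \cite[\S 4]{bk} already computed Tamagawa numbers in small weight over unramified fields from the operator $1-\varphi$. The observation that the divided Frobenius may be ignored in a volume computation because it raises the $u$-adic filtration appears in the proof of Angeltveit's formula in \cite{akn}. Finally, we understand that Flach, Krause and Morin \cite{fkm} have announced the non-equivariant conjecture for all $K$ and $r$, by means of prismatic cohomology. We have not been able to consult that work, and nothing below depends on it.

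\section{The conjecture for groups of order prime to $p$}\label{sec:conj}

From now on $p$ is odd and $p\nmid|G|$. Let $F$ be the maximal unramified subfield of $K$, with ring of integers $W$, residue field $k$ and Frobenius $\sigma$, and let $\Delta=\Gal(K/F)$. The valuation $v$ of $\qbar_p$ is normalized by $v(p)=1$. We fix $\varpi\in\qbar_p$ with
\[\varpi^e=-p.\]
Since $K$ is tamely ramified we have $K\bq_p^{ur}=\bq_p^{ur}(\varpi)$, and the characters of $\Delta$ are the powers of $\eta_0(\delta)=\delta(\varpi)/\varpi$.

\subsection{Indices of lattices}
The ring $\bz_p^{ur}[G]$ is a product of matrix rings, one for each irreducible character $\chi$ of $G$. We denote by $\rho_\chi:G\to GL_{d_\chi}(\bz_p^{ur})$ the corresponding representation and by $\bar\chi$ the contragredient character. For a finite $\bz_p[G]$-module $M$ let $\ell_\chi(M)$ be the multiplicity of $\rho_\chi$ mod $p$ in a composition series of $\bz_p^{ur}\otimes M$. For commensurable submodules $L,L'$ of some $\bz_p[G]$-module set
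\[ [L:L']_\chi=\ell_\chi\bigl(L/(L\cap L')\bigr)-\ell_\chi\bigl(L'/(L\cap L')\bigr).\]
We write $L\sim L'$ if this index vanishes for all $\chi$. We shall use three standard facts.
\begin{itemize}
\item[(i)] If the ambient module has a finite $G$-stable filtration, then $[L:L']_\chi$ is the sum of the indices of the graded pieces of $L$ and $L'$.
\item[(ii)] Every $G$-stable lattice in $K$ is free of rank one over $\bz_p[G]$. If $x$ is a basis and $\lambda\in\bq_p[G]^\times$, then $[\bz_p[G]x:\bz_p[G]\lambda x]_\chi=v(\det\rho_\chi(\lambda))$.
\item[(iii)] If $*$ denotes the dual of a lattice in $K$ under the trace form, then $[L:L']_{\bar\chi}=[L'^*:L^*]_\chi$.
\end{itemize}
The resolvent of $x\in K$ is
\[ (x|\chi)=\det\sum_{g\in G}g(x)\rho_\chi(g)^{-1}.\]
It satisfies $(\lambda x|\chi)=\det\rho_\chi(\lambda)\cdot(x|\chi)$. So by (ii), for two $\bq_p[G]$-bases $x,x'$ of $K$,
\begin{equation}\label{resindex}
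[\bz_p[G]x:\bz_p[G]x']_\chi=v(x'|\chi)-v(x|\chi).
\end{equation}

\subsection{Statement of the conjecture}
The conjecture is invariant under Kummer duality, and as in \cite{df} we state it for
\[T=\Ind_{G_K}^{G_{\bq_p}}\bz_p(1-r),\qquad V=T\otimes\bq_p.\]
Fukaya and Kato \cite[3.3]{fk} define a trivialization of $\Det R\Gamma(\bq_p,V)\cdot\Det V$ over $\bq_p^{ur}[G]$. The conjecture \cite[Conj.~3.4.3]{fk} for $T$ asserts that it comes from a trivialization of $\Det R\Gamma(\bq_p,T)\cdot\Det T$ over $\bz_p^{ur}[G]$. The obstruction lies in the group
\[K_1(\bq_p^{ur}[G])/K_1(\bz_p^{ur}[G])\cong\prod_\chi\bz,\]
where the isomorphism is given by the maps $v\circ\det\rho_\chi$.

To write it down, let $\beta$ be a $\bz_p[G]$-basis of $H^1(K,\bz_p(1-r))$ modulo torsion and put
\[ h_\chi=\ell_\chi\bigl(H^1(K,\bz_p(1-r))_{tor}\bigr)-\ell_\chi\bigl(H^2(K,\bz_p(1-r))\bigr).\]
Let $c_\chi$ be the exponent of the conductor of $\chi$. If $\chi$ is unramified then $c_\chi=0$ and $d_\chi=1$, and otherwise $c_\chi=d_\chi$. The trivialization is by definition the product of four factors, whose contributions at $\chi$ are as follows.
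\begin{itemize}
\item[a)] The dual exponential map $\exp^*:H^1(K,\bq_p(1-r))\xrightarrow{\sim}K$, followed by the period map $x\mapsto\sum_g g(x)g^{-1}$. As $R\Gamma(\bq_p,T)$ differs from $\bz_p[G]\beta[-1]$ by the two finite groups in $h_\chi$, this contributes $v(\exp^*\beta|\chi)-h_\chi$.
\item[b)] The determinants of $1-\varphi$ on $D_{cris}(V)$ and on the dual of $D_{cris}(V^*(1))$. Their quotient is $(1-p^{r-1}\chi(\sigma))/(1-p^{-r}\chi(\sigma)^{-1})$ for unramified $\chi$, and $1$ otherwise. This contributes $r(d_\chi-c_\chi)$.
\item[c)] The $\Gamma$-factor $\pm(r-1)!$, which contributes $d_\chi v((r-1)!)$.
\item[d)] The local constant of $D_{pst}(V)$, which contributes $v(\epsilon(\bar\chi))+(r-1)c_\chi$.
\end{itemize}
Here $\epsilon$ is the constant of \cite{deligne} for an additive character of $\bq_p$ with kernel $\bz_p$ and the measure giving $\bz_p$ volume one. The reciprocity map $\rec$ takes uniformizers to geometric Frobenius elements. These are also the conventions of \cite{df}. Adding up, the conjecture says that for every $\chi$
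\begin{equation}\label{conj}
v(\exp^*\beta|\chi)+v(\epsilon(\bar\chi))-c_\chi+d_\chi\, v\bigl((r-1)!\,p^r\bigr)=h_\chi.
\end{equation}

\subsection{Gauss sums and resolvents}
The next lemma is a weak form of Fr\"ohlich's theorem on tame Galois Gauss sums \cite{froehlich}, which serves the same purpose in \cite{df}.

\begin{lemma}\label{gauss}
If $b$ is a $\bz_p[G]$-basis of $\co_K$, then $v(b|\chi)+v(\epsilon(\bar\chi))=c_\chi$.
\end{lemma}

\begin{proof}
Put $d=d_\chi$. We may assume that $\rho_\chi\vert_\Delta$ is diagonal, with entries $\eta_0^{m_1},\dots,\eta_0^{m_d}$ where $0\leq m_i<e$. The rows of the matrix $\sum_g g(b)\rho_\chi(g)^{-1}$ form a $\bz_p^{ur}$-basis of the module of row vectors $x\in(\bz_p^{ur}\otimes_{\bz_p}\co_K)^d$ with $g(x)=x\rho_\chi(g)$ for all $g\in G$. The ring $\bz_p^{ur}\otimes\co_K$ is a product of copies of $\bz_p^{ur}[\varpi]$, which $G$ permutes transitively with stabilizer $\Delta$. Projection to one factor therefore identifies our module with the module of $x\in\bz_p^{ur}[\varpi]^d$ satisfying the same condition for $g\in\Delta$. The rows of the diagonal matrix with entries $\varpi^{m_i}$ are a basis of the latter, and so
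\[ v(b|\chi)=\sum_i m_i/e.\]
If $\chi$ is unramified, this is zero and $\epsilon(\bar\chi)=1$.

Let $\chi$ be ramified, so that all $m_i\neq 0$. Since $\Delta$ and $G/\Delta$ are cyclic, $\bar\chi$ is induced from a character $\eta$ of degree one of $\Gal(K/F')$, where $F'/\bq_p$ is unramified of degree $d$. Write $\eta\vert_\Delta=\eta_0^m$ with $0<m<e$, and put $q=p^d$ and $a=m(q-1)/e\in\bz$. The classes of $m,pm,\dots,p^{d-1}m$ modulo $e$ are those of the $-m_i$. For $x\in\bof_q^\times$ with Teichm\"uller lift $[x]\in F'$, the automorphism $\rec([x])$ multiplies $(-p)^{1/(q-1)}$ by $[x]$, by Lubin--Tate theory. Hence $\eta(\rec[x])=[x]^a$. By inductivity of local constants for unramified extensions, $\epsilon(\bar\chi)$ is a root of unity times the Gauss sum
\[\sum_{x\in\bof_q^\times}[x]^{-a}\zeta_p^{\Tr(x)}.\]
By Stickelberger's theorem \cite[Prop.~6.13, Lemma 6.14]{wash} the valuation of this sum is the sum of the fractional parts of $p^ja/(q-1)$ for $0\leq j<d$. This equals $\sum_i(1-m_i/e)=c_\chi-v(b|\chi)$.
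\end{proof}

\begin{prop}\label{reform}
The identity (\ref{conj}) is equivalent to
\begin{equation}\label{volume}
[\Lambda_r:(r-1)!\,p^{r-1}\m]_{\bar\chi}=h_\chi,
\end{equation}
and $h_\chi=0$ unless $\bar\chi$ is $\omega^{r-1}$ or $\omega^r$. Neither side of (\ref{volume}) changes if $K$ is replaced by a larger Galois extension $K'/\bq_p$ of degree prime to $p$ and $\chi$ by its inflation.
\end{prop}

\begin{proof}
Local Tate duality pairs $H^1(K,\bz_p(r))$ and $H^1(K,\bz_p(1-r))$ perfectly modulo torsion, and $\exp^*$ is the adjoint of $\exp$. Hence $\Lambda_r^*=\bz_p[G]\exp^*\beta$. By Lemma \ref{gauss} and (\ref{resindex}), the left hand side of (\ref{conj}) is
\[ [\co_K:\Lambda_r^*]_\chi+d_\chi\, v\bigl((r-1)!\,p^r\bigr)=\bigl[((r-1)!\,p^r)^{-1}\co_K:\Lambda_r^*\bigr]_\chi.\]
The different of $K$ is $\m^{e-1}$, so $\m^*=p^{-1}\co_K$, and (iii) gives (\ref{volume}).

For $j\neq 0$ all composition factors of
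\begin{equation}\label{torsion}
H^1(K,\bz_p(j))_{tor}\cong H^0(K,\bq_p/\bz_p(j))
\end{equation}
have character $\omega^j$, and $H^2(K,\bz_p(1-r))$ is dual to $H^0(K,\bq_p/\bz_p(r))$. This proves the claim about $h_\chi$. Finally, since $p\nmid[K':K]$, each module in (\ref{volume}) is the module of $\Gal(K'/K)$-invariants of its analogue for $K'$.
\end{proof}

The field $K(\varpi)$ is Galois over $\bq_p$, and unramified of degree dividing $e$ over $K$. By Prop.~\ref{reform} we may therefore assume in the next two sections that
\[ \varpi\in K,\qquad\text{so that}\quad\co_K=W[\varpi].\]
We also assume $2\leq r\leq p-2$. For a $\bz_p[G]$-module $M$ we denote by $M^\circ$ the direct summand obtained by removing the isotypic components of $\omega^{r-1}$ and $\omega^r$. If neither is a character of $G$, then $M^\circ=M$. Our goal is to show that $\Lambda_r^\circ\sim p^{r-1}\m^\circ$.

\section{A volume computation with power series}\label{sec:series}

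\subsection{The ring $S$}
Consider the $p$-adically complete ring
\[ S=\Bigl\{\sum_{n\geq 0}a_nu^n\in F[[u]]\ :\ v(a_n)\geq-\lfloor n/ep\rfloor\Bigr\}.\]
It carries the $\sigma$-semilinear endomorphism $\varphi$ with $\varphi(u)=u^p$ and the derivation $N=u\frac{d}{du}$, and $N\varphi=p\varphi N$. We let $g\in G$ act on coefficients in the natural way and on $u$ by the root of unity $g(\varpi)/\varpi\in W$. This action commutes with $\varphi$ and $N$. Put
\[ E=u^e+p,\qquad \gamma=E^p/p,\qquad I=(u^{ep}/p)S.\]
The ideal $I$ consists of the series in $S$ of order at least $ep$, so the polynomials over $W$ of degree $<ep$ form a complement to it. Since
\begin{equation}\label{gamma}
\gamma\equiv u^{ep}/p\mod pS,
\end{equation}
they also form a complement to $\gamma S$. Thus $S/\gamma S=W[u]/(E^p)$.

In this section $s$ stands for $r-1$ or $r$. With $\Fil^sS=(E^s,\gamma)$ we have
\[ S/\Fil^sS=W[u]/(E^s),\qquad \bar S:=S/(p,\gamma)=k[u]/(u^{ep}),\]
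and $N(\Fil^rS)\subseteq\Fil^{r-1}S$. Put $\varphi_s=p^{-s}\varphi$. From $s\leq p-2$ and
\begin{equation}\label{phiE}
\varphi(E)=p\,(1+u^{ep}/p),\qquad \varphi(u^{ep}/p)=p^{p-1}(u^{ep}/p)^p
\end{equation}
we get
\[ \varphi_s(\Fil^sS)\subseteq S,\qquad\varphi_s(\gamma S)\subseteq pS,\qquad\varphi_s(I)\subseteq pI.\]

\begin{definition}
Let
\[ M_s=\{y\in S[1/p]:(1-\varphi_s)y\in S\},\qquad Y_s=M_s/\Fil^sS.\]
Since $N(1-\varphi_r)=(1-\varphi_{r-1})N$, there is an induced map $N:Y_r\to Y_{r-1}$. We denote its kernel by $H$.
\end{definition}

Let $V_s=F[u]/(E^s)$, and let $\theta:V_s\to K$ be evaluation at $u=\varpi$. We also write $\theta$ for the composite with the natural map $Y_s\to V_s$. Let $L_s$ be the ideal generated by $u$ in $W[u]/(E^s)$. It is a lattice in $V_s$.

\subsection{The modules $Y_s$}

\begin{lemma}\label{triangular}
The map $1-\varphi_s$ is bijective on $S[1/p]$. The submodules $Y_s$ and $L_s$ of $S[1/p]/\Fil^sS$ are commensurable, and $Y_s\sim L_s$. In particular $Y_s$ is finitely generated over $\bz_p$.
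\end{lemma}

\begin{proof}
The map is bijective on $I$ because $\varphi_s(I)\subseteq pI$. On $(S/I)[1/p]=F[u]/(u^{ep})$ it preserves the $u$-adic filtration. It is the identity on the graded pieces of positive degree, and in degree zero it is $1-p^{-s}\sigma$, which maps $p^sW$ bijectively onto $W$. Hence $1-\varphi_s$ is bijective on $S[1/p]$, and $M_s/I$ is a lattice in $F[u]/(u^{ep})$ with graded pieces
\[ p^sW,\ Wu,\ \dots,\ Wu^{ep-1}.\]
Let $S'\subset S$ be the ideal of series with constant term in $p^sW$. Then $S'/I$ has the same graded pieces, so $M_s\sim S'$. The ideal $S'$ contains $u$ and $\Fil^sS$, and $S/(u,\Fil^sS)=W/p^s=S/S'$. Therefore $S'/\Fil^sS=L_s$.
\end{proof}

\begin{lemma}\label{modp}
\begin{itemize}
\item[a)] There is an exact sequence of $G$-modules
\[ 0\to Y_s[p]\to u^{es}\bar S\xrightarrow{\ \wp_s\ }\bar S\to Y_s/p\to 0,\qquad \wp_s(u^{es}x)=u^{es}x-x^p,\]
in which the class of $y\in M_s$ in $Y_s/p$ is the image of $(1-\varphi_s)y$.
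\item[b)] The module $Y_s^\circ$ is torsion free.
\item[c)] The map $N:Y_r^\circ\to Y_{r-1}^\circ$ is surjective.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{triangular}, the map $1-\varphi_s:\Fil^sS\to S$ is injective with cokernel isomorphic to $Y_s$. Its reduction modulo $p$ therefore has kernel $Y_s[p]$ and cokernel $Y_s/p$. As $S/\Fil^sS$ is torsion free, the source of this reduction is the ideal $(u^{es},\gamma)$ of $S/p$. The reduction is the identity on the ideal $(\gamma)$, so dividing source and target by $(\gamma)$ changes neither kernel nor cokernel. The resulting map is $\wp_s$, because $\varphi(E)/p$ maps to $1$ in $\bar S$ by (\ref{gamma}) and (\ref{phiE}). This proves a).

Put $n_0=pes/(p-1)$. If $n_0$ is an integer, then $\varpi^{n_0}$ is a $(p-1)$-st root of $(-p)^{ps}$. Since $G_{\bq_p}$ acts on $(-p)^{1/(p-1)}$ by $\omega$, the group $G$ then acts on $u^{n_0}$ by $\omega^s$.

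Suppose $u^{es}x=x^p\neq 0$ in $\bar S$, and let $au^m$ be the lowest term of $x$. Then $es+m=pm=n_0$ and $a\in\bof_p$. So if $\ker\wp_s$ is nonzero, taking the term of degree $n_0$ embeds it into $\bof_pu^{n_0}$. Hence $Y_s[p]^\circ=0$, which is b).

For c) take $s=r-1$. By a), the cokernel of $N:Y_r/p\to Y_{r-1}/p$ is
\[C=\bar S/(N\bar S+\im\wp_s).\]
Let $C_n$ be the image of $ku^n$ in $C$, for $n\geq 0$. Then $C_n=0$ if $p\nmid n$, and $C_{pm}=C_{m+es}$. Passing from $n=pm$ to $m+es$ divides $n-n_0\in\bz_{(p)}$ by $p$. Starting from any $n\neq n_0$ we thus reach an index prime to $p$ after finitely many steps, and so $C_n=0$. Therefore $C$ is zero or a quotient of $(k/(\sigma-1)k)\,u^{n_0}$, on which $G$ acts by $\omega^s$. In both cases $C^\circ=0$, and c) follows from Nakayama's lemma.
\end{proof}

\subsection{The volume of $H$}

\begin{prop}\label{volH}
The map $(\theta,N):V_r\to K\oplus V_{r-1}$ is bijective. Moreover $\theta$ maps $H^\circ$ isomorphically onto a lattice in $K^\circ$, and $\theta(H^\circ)\sim p^{r-1}\m^\circ$.
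\end{prop}

\begin{proof}
Filter $V_s$ by the powers of $E$. The graded pieces of $V_s$ and $L_s$ are $KE^i$ and $\m E^i$ for $0\leq i<s$. The map $\theta$ is the projection to the piece with $i=0$. For $1\leq i<r$ we have
\[ N(xE^i)\equiv -iep\cdot xE^{i-1}\mod E^i,\]
and $ie$ is prime to $p$. This gives the bijectivity, and also
\[ (\theta,N)L_r\sim\m\oplus pL_{r-1}\sim p^{r-1}\m\oplus L_{r-1}.\]
For the last step note that $[L_{r-1}:pL_{r-1}]_\chi=(r-1)d_\chi=[\m:p^{r-1}\m]_\chi$.

By Lemmas \ref{triangular} and \ref{modp} b), $Y_s^\circ$ is a lattice in $V_s^\circ$ with $Y_s^\circ\sim L_s^\circ$. The lattice $(\theta,N)Y_r^\circ$ meets $K^\circ$ in $\theta(H^\circ)\cong H^\circ$, and it projects onto $Y_{r-1}^\circ$ by Lemma \ref{modp} c). Hence
\[ \theta(H^\circ)\oplus L_{r-1}^\circ\sim(\theta,N)Y_r^\circ\sim(\theta,N)L_r^\circ\sim p^{r-1}\m^\circ\oplus L_{r-1}^\circ.\qedhere\]
\end{proof}

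\section{The exponential map}\label{sec:exp}

\subsection{Fontaine's exact sequence}
We recall what we need from \cite{fontaine}. Let $\zbar_p$ be the ring of integers of $\qbar_p$, and let $R$ be the ring of sequences $(x_0,x_1,\dots)$ in $\zbar_p/p$ with $x_{n+1}^p=x_n$. Choose $\varpi_n\in\zbar_p$ with $\varpi_0=\varpi$ and $\varpi_{n+1}^p=\varpi_n$. They define an element $\uw\in R$, and $\xi=[\uw]^e+p$ generates the kernel of Fontaine's map $\theta:W(R)\to\co_{\bc_p}$.

The ring $A=A_{cris}\subset B_{dR}^+$ consists of the sums $\sum_n x_n\xi^n/n!$ with $x_n\in W(R)$ tending $p$-adically to zero. It is filtered by $\Fil^iA=A\cap\xi^iB_{dR}^+$. For $i\leq p$ the ideal $\Fil^iA$ consists of the sums over $n\geq i$, and $A/\Fil^iA=W(R)/(\xi^i)$. Since $\varphi(\xi)\in pA$ and $v(p^n/n!)\geq p-1$ for $n\geq p$, we have
\begin{equation}\label{filp}
\Fil^rA=\xi^rW(R)+\Fil^pA,\qquad\varphi_r(\Fil^pA)\subseteq pA.
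\end{equation}
As usual we identify $\bz_p(r)$ with $\bz_pt^r\subset A$.

\begin{theorem}[{Fontaine \cite[5.3.6]{fontaine}}]\label{fontaineseq}
For $0\leq r\leq p-2$ the sequence
\[0\to\bz_p(r)\to\Fil^rA\xrightarrow{1-\varphi_r}A\to 0\]
is exact.
\end{theorem}

The definition of the exponential map \cite[\S 3]{bk} reads as follows. If $x\in K$, and $w\in A[1/p]$ satisfies $\varphi_r(w)=w$ and $w\equiv x$ modulo $\xi^rB_{dR}^+$, then $\exp(x)$ is the class of the cocycle $g\mapsto(g-1)w\in\bq_p(r)$.

\subsection{Construction of cohomology classes}
The element $[\uw]^e=\xi-p$ has divided powers in $A$, and
\[v(\lfloor n/e\rfloor!)\geq\lfloor n/ep\rfloor+\lfloor n/ep^2\rfloor.\]
So if we substitute $u=[\uw]$ in a series from $S$, its terms lie in $A$ and tend to zero. This defines a homomorphism of $W$-algebras $\iota:S\to A$. It commutes with $\varphi$, and $\iota(E)=\xi$ and $\iota(\gamma)\in\Fil^pA$. Put $K_1=K(\varpi_1)$.

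\begin{lemma}\label{galois}
Let $y\in S[1/p]$ satisfy $Ny\in\Fil^{r-1}S$.
\begin{itemize}
\item[a)] We have $\iota(y)\equiv\theta(y)$ modulo $\xi^rB_{dR}^+$.
\item[b)] If $g\in G_{\bq_p}$ has image $\bar g\in G$, then $g\iota(y)-\iota(\bar gy)\in\Fil^rA$.
\item[c)] If $g\in G_{K_1}$, then $(g-1)\iota(y)\in pA$.
\end{itemize}
\end{lemma}

\begin{proof}
The image of $y$ in $V_r$ lies in the kernel of the derivation $N:V_r\to V_{r-1}$. This kernel is an $F$-algebra, which $\theta$ identifies with $K$ by Prop.~\ref{volH}. On it $\iota$ induces a map of $F$-algebras $K\to B_{dR}^+/\xi^r$ lifting the inclusion $K\subset\bc_p$. As $K/F$ is separable there is only one such map, and a) follows.

If $\alpha\in W(R)$ and $\theta(\alpha)=1$, then for $n\geq 1$
\begin{equation}\label{binomial}
\alpha^n-1=\sum_{i=1}^n n(n-1)\cdots(n-i+1)\frac{(\alpha-1)^i}{i!}\in nA.
\end{equation}
We can write $g[\uw]=(g(\varpi)/\varpi)\cdot[\varepsilon]\cdot[\uw]$ with $\varepsilon\in R$ and $\theta[\varepsilon]=1$. If $\bar gy=\sum a_nu^n$, then
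\[ g\iota(y)-\iota(\bar gy)=\sum_{n\geq 1}na_n[\uw]^n\cdot\frac{[\varepsilon]^n-1}{n}.\]
This lies in $A$ by (\ref{binomial}), because $\sum na_nu^n=\bar g(Ny)\in S$. By a), applied to $y$ and $\bar gy$, it also lies in $\xi^rB_{dR}^+$. This proves b). If $g$ fixes $K_1$, then $\theta[\varepsilon^{1/p}]=g(\varpi_1)/\varpi_1=1$. So (\ref{binomial}) gives $[\varepsilon]^n-1\in pnA$, and the same formula proves c).
\end{proof}

Let $y\in M_r$ represent an element of $H$, so that Lemma \ref{galois} applies to it. The set
\[ P_y=\{w\in\iota(y)+\Fil^rA\ :\ \varphi_r(w)=w\}\]
depends only on the class of $y$ in $H$. Since $(1-\varphi_r)\iota(y)\in A$, Theorem \ref{fontaineseq} shows that $P_y$ is a coset of $\bz_p(r)$. We have $P_{y+y'}=P_y+P_{y'}$, and $gP_y=P_{\bar gy}$ for $g\in G_{\bq_p}$ by Lemma \ref{galois} b). So for $w\in P_y$ the cocycle $g\mapsto(g-1)w$ of $G_K$ takes values in $\bz_p(r)$, and its class defines a homomorphism of $\bz_p[G]$-modules
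\[\kappa:H\to H^1(K,\bz_p(r)).\]
By Lemma \ref{galois} a) and the definition of $\exp$,
\begin{equation}\label{kappaexp}
\kappa(y)=\exp(\theta(y))\quad\text{in }H^1(K,\bq_p(r)).
\end{equation}

\subsection{The main result}

\begin{prop}\label{compare}
The map $\kappa:H^\circ\to H^1(K,\bz_p(r))^\circ$ is an isomorphism. Consequently $\Lambda_r^\circ=\theta(H^\circ)\sim p^{r-1}\m^\circ$.
\end{prop}

\begin{proof}
The second statement follows from the first by (\ref{kappaexp}) and Prop.~\ref{volH}. By Prop.~\ref{volH} and (\ref{torsion}), source and target are free $\bz_p$-modules of rank $\dim_{\bq_p}K^\circ$. It is therefore enough to prove injectivity modulo $p$.

Let $y\in M_r$ represent an element of $H^\circ$ such that $\kappa(y)$ is divisible by $p$, and put $h=(1-\varphi_r)y\in S$. We shall show that the image of $h$ in $\bar S$ lies in $\im\wp_r$. Then the class of $y$ lies in $pY_r^\circ$ by Lemma \ref{modp} a), and hence in $pH^\circ$ because $Y_{r-1}^\circ$ is torsion free.

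By assumption we can choose $w\in P_y$ with $(g-1)w\in p\bz_p(r)$ for all $g\in G_K$. In view of Lemma \ref{galois} c), the element $z=\iota(y)-w\in\Fil^rA$ satisfies
\begin{equation}\label{z}
(1-\varphi_r)z=\iota(h),\qquad (g-1)z\in pA\quad\text{for }g\in G_{K_1}.
\end{equation}
Consider the Galois equivariant ring homomorphism
\[\red:A\to A/(pA+\Fil^pA)=R/(\uw^{ep})\to\zbar_p/p,\qquad(x_0,x_1,\dots)\mapsto x_1.\]
The composite $\red\circ\iota$ kills $p$ and $\gamma$, induces $\sigma^{-1}$ on $k$, and sends $u$ to $\varpi_1$. Since $\varpi_1^{ep}=-p$ we have $\co_{K_1}=W[\varpi_1]$, and $\red\circ\iota$ induces a ring isomorphism
\begin{equation}\label{SK1}
\bar S\xrightarrow{\sim}\co_{K_1}/p\subset\zbar_p/p.
\end{equation}
Let $h_1\in\co_{K_1}$ lift the image of $h$. By (\ref{filp}) we have $z\equiv\xi^rz_0$ modulo $\Fil^pA$ for some $z_0\in W(R)$. Let $x\in\zbar_p$ lift $\red(z_0)$. Then $\red(z)=\varpi_1^{er}x$. Moreover $\red(\varphi_rz)=x^p$, by (\ref{filp}) and because $\varphi(E)/p$ maps to $1$ in $\bar S$. If we set
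\[ f(X)=X^p-\varpi_1^{er}X+h_1\in\co_{K_1}[X],\qquad\lambda=p/\varpi_1^{er},\]
then (\ref{z}) yields
\[ f(x)\equiv 0\mod p,\qquad g(x)\equiv x\mod\lambda\quad\text{for }g\in G_{K_1}.\]
Now $v(\lambda^p)=p-r>1$. Hence the polynomial $p^{-1}f(x+\lambda X)$ has coefficients in $\zbar_p$ and is congruent to $p^{-1}f(x)-X$ modulo the maximal ideal. By Hensel's lemma $f$ has exactly one root $x'$ in $x+\lambda\zbar_p$. This set is stable under $G_{K_1}$, so $x'\in\co_{K_1}$. Through (\ref{SK1}), the equation $h_1=\varpi_1^{er}x'-x'^p$ says that the image of $h$ in $\bar S$ lies in $\im\wp_r$.
\end{proof}

\subsection{Proof of Propositions \ref{main} and \ref{general}}
Let $2\leq r\leq p-2$ and $\chi\neq\omega^{1-r},\omega^{-r}$. Since $(r-1)!$ is a unit, the left hand side of (\ref{volume}) vanishes by Prop.~\ref{compare}. The right hand side vanishes by Prop.~\ref{reform}. This proves Prop.~\ref{general} a).

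If $e<p/4$, then $p\geq 5$, so we may take $r=2$. On inertia the characters $\omega^{-1}$ and $\omega^{-2}$ have order at least $(p-1)/2>e$, so they are not characters of $G$. Hence (\ref{conj}) holds for every $\chi$, and Prop.~\ref{main} is proved.

For Prop.~\ref{general} b) we use the theorem of Benois and Berger \cite[Th\'eor\`eme A]{bb}, according to which the equivariant conjecture holds for any crystalline representation of $G_{\bq_p}$ over any finite subextension of $\bq_p(\zeta_{p^\infty})/\bq_p$. It gives (\ref{conj}) for the field $\bq_p(\zeta_p)$ and all powers of $\omega$. By the last statement of Prop.~\ref{reform}, the identity passes from $\bq_p(\zeta_p)$ to $K(\zeta_p)$, and from there to $K$ for those powers which are characters of $G$.\qed

\end{document}
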